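\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sep}{^{\rm sep}}
\newcommand{\appr}{\operatorname{appr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sn}{\par\smallskip\noindent}

\begin{document}

\title[The pull down principle for henselian rationality]{The range of
the pull down principle for henselian rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
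Kuhlmann and Vlahu pulled henselian rationality down through tame
extensions for immediate function fields of transcendence degree 1 over
algebraically maximal fields of rank 1. We prove this principle, in a
quantitative form, over every henselian field and for every function
field of transcendence degree 1 with algebraic residue field extension.
For this, we replace their degree bound by an exact formula that holds
in any rank. We then show that the principle fails in every
transcendence degree $n\geq 2$. For $n\geq 4$ it fails even over
algebraically maximal fields of rank 1.
\end{abstract}

\maketitle

\section{Introduction}
Our starting point is the paper \cite{KV} of Kuhlmann and Vlahu, which
supplies the descent step in Kuhlmann's proof \cite{HR} that immediate
function fields in one variable over tame fields are henselian rational.
We examine how far this descent reaches.

A valued function field $(F|K,v)$ of transcendence degree $n$ is
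{\bf henselian rational} if $F^h=K(x_1,\ldots,x_n)^h$ for suitable
$x_1,\ldots,x_n$ in the henselization $F^h$. These elements are then
{\bf henselian generators}. The pull down principle
\cite[Theorem~14.5]{KV} says that if $(L|K,v)$ is tame and $(F.L|L,v)$ is
henselian rational, then so is $(F|K,v)$. Its hypotheses are that $K$ is
algebraically maximal of rank 1, that $F|K$ is immediate of
transcendence degree 1, and that $F$ does not lie in the completion
$K^c$. The main tool is the inequality
\begin{equation}\label{KVineq}
[K(x)^h:K(y)^h]\>\leq\>\bh_K(x:y)
\end{equation}
of \cite[Theorem~10.7]{KV}. Here $\bh_K(x:y)$ is the relative
approximation degree, $K$ has rank 1, and $x\notin K^c$ has
transcendental approximation type.

These results have since been extended in several directions. In
\cite[Theorem~1.4]{HR}, still in rank 1, the field $K$ need only be
separable-algebraically maximal if $F|K$ is separable. Dutta and Ghosh
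\cite{DG} obtain (\ref{KVineq}) over henselian fields for all polynomials
$y=f(x)$, also when the approximation type is algebraic. Ducros and
Loeser \cite{DL} carry Ducros' tame descent of open polydiscs \cite{Du}
over to henselian fields of any rank, and deduce a new proof of
Kuhlmann's theorem. Their descent concerns polydiscs that acquire a
center over a tame extension. Over a general base field, the small discs
around a henselian generator have no such center.

We first define the relative approximation degree $\bh(x:y)$ in
arbitrary rank. Theorem~\ref{degree} computes $[K(x)^h:K(y)^h]$ from it
and shows in particular that (\ref{KVineq}) is always an equality. As an
application, Theorem~\ref{inF} finds a henselian generator inside $F$,
as in \cite[Theorem~11.1]{KV}, with no condition on the rank or the
completion.

For a function field of transcendence degree 1, we call
\[
\gon(F|K)\>:=\>\min\{[F^h:K(y)^h]\mid y\in F^h
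\mbox{ transcendental over }K\}
\]
its {\bf henselian gonality}. It equals 1 exactly when $F|K$ is henselian
rational. Theorem~\ref{pdp} states that
\[
\gon(F.L|L)\>=\>\gon(F|K)
\]
for every tame extension $L$ of an arbitrary henselian field $K$,
provided only that $Fv|Kv$ is algebraic. Neither this proviso nor
tameness can be omitted (Example~\ref{sharp}).

This leaves the hypothesis on the transcendence degree. Since open
polydiscs descend in all dimensions, one might expect it to be
superfluous as well. It is not. For each prime $p$ and each $n\geq2$,
Theorem~\ref{counter} gives an immediate function field of transcendence
degree $n$, rank 1 and characteristic $p$ that is not henselian rational
but becomes so over an unramified extension of degree $p+1$. For
$n\geq4$, Theorem~\ref{counteram} shows that all the other hypotheses of
\cite[Theorem~14.5]{KV} can be kept. We do not decide whether
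counterexamples exist over algebraically maximal fields for $n=2,3$,
over defectless fields, or in mixed characteristic.

\section{Some preliminaries}
Our notation is that of \cite{KV}. Thus $vK$, $Kv$, $\cO_K$ and
$\tilde K$ are the value group, residue field, valuation ring and
algebraic closure of $K$, and $v(x-K)=\{v(x-c)\mid c\in K\}$. Valuations
on base fields are nontrivial. Henselizations are formed in a common
algebraically closed valued field. We will use the following four known
theorems.
\sn
(F1) An immediate function field of transcendence degree 1 over an
algebraically closed valued field is henselian rational
\cite[Theorem~1.2]{HR}.
\sn
(F2) Let $C$ be algebraically closed. If $vt\notin vC$, or if $vt=0$ and
$tv\notin Cv$, then all finite extensions of $C(t)^h$ are defectless
\cite{GST}.
\sn
(F3) Let $L|K$ be a finite tame Galois extension of henselian fields,
$G\subseteq\Gal(L|K)$ a subgroup, and $e_\sigma\in\tilde K^\times$ for
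$\sigma\in G$. Then some $d\in L^\times$ satisfies
$v\sum_\sigma\sigma(d)e_\sigma=vd+\min_\sigma ve_\sigma$
\cite[Theorem~13.2]{KV}.
\sn
(F4) If $x\in F^h\setminus F$, then a coset of some nontrivial convex
subgroup of $vF$ is a cofinal subset of $v(x-F)$
\cite[Theorem~1.1]{Kapp}.

\smallskip
The ring $\cO_{F^h}$ is the henselization of the local ring $\cO_F$, so
it is ind-\'etale over $\cO_F$. Hence for a derivation $\partial$ of
$F^h$ and an ideal $\mathfrak a\subseteq\cO_{F^h}$,
\begin{equation}\label{der}
\partial\cO_F\subseteq\mathfrak a\quad\Longrightarrow\quad
\partial\cO_{F^h}\subseteq\mathfrak a\;.
\end{equation}

The next lemma is a familiar form of Krasner's Lemma. It will let us
absorb finite constant extensions; compare \cite[Lemma~8.1]{DG}.

\begin{lemma}\label{krasner}
Let $\theta$ be separable-algebraic over $K$. If $vy>v(\theta-\theta')$
for all $K$-conjugates $\theta'\ne\theta$ of $\theta$, then
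$K(\theta+y)^h=K(\theta,y)^h$.
\end{lemma}
\begin{proof}
A conjugate $\theta'$ of $\theta$ over $K(\theta+y)^h$ satisfies
$v(\theta+y-\theta')=vy$. Thus $v(\theta-\theta')\geq vy$, and
$\theta'=\theta$.
\end{proof}

Take a valued function field $F|K$ of transcendence degree 1. For
$y\in F^h.\tilde K\setminus\tilde K$ we set
\[
\deg y\>:=\>[F^h.\tilde K:\tilde K(y)^h]\;.
\]
We also need the fields $I_F:=F^h\cap K\sep$ and $I_y:=K(y)^h\cap K\sep$.
The latter is the implicit constant field of \cite{Kbad}.

\begin{lemma}\label{constants}
There is a positive integer $\iota$, depending only on $F.K\sep|K\sep$
and its valuation, and equal to 1 if $F|K$ is separable, such that
\[
[F^h:K(y)^h]\>=\>\iota\cdot[I_F:I_y]\cdot\deg y
\]
for all $y\in F^h\setminus\tilde K$. Moreover,
$\gon(F|K)=\iota\cdot\min\{\deg y\mid y\in F^h\setminus\tilde K\}$.
\end{lemma}
\begin{proof}
Put $M=F^h.K\sep$ and $N=K\sep(y)^h$. The extension $N|K(y)^h$ is Galois
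with group $\Gal(K\sep|I_y)$. Hence $F^h\cap N=K(y)^h.I_F$ and
$[F^h:K(y)^h]=[I_F:I_y]\cdot[M:N]$. As $N|K\sep$ is separable and
$\tilde K|K\sep$ is purely inseparable, $N\otimes_{K\sep}\tilde K$ is the
field $\tilde K(y)^h$. Over this field, $M\otimes_{K\sep}\tilde K$ is a
local algebra of dimension $[M:N]$ with residue field $F^h.\tilde K$. If
$\iota$ is its length, then $[M:N]=\iota\cdot\deg y$.

For the last assertion, write $I_F=I_y(\theta)$. We may assume $vy\geq0$,
inverting $y$ if necessary. For $\epsilon\in K^\times$ of large value,
$y'=\theta+\epsilon y$ satisfies $I_{y'}=I_F$ by Lemma~\ref{krasner},
and $\deg y'=\deg y$.
\end{proof}

For a henselian valuation ring $\cO$ with maximal ideal $\cM$, let
$\cO\{X\}$ be the henselization of $\cO[X]$ at $(\cM,X)$. It is a normal
local domain. Its elements can be evaluated at any nonunit of a henselian
local ring that dominates $\cO$, and evaluation commutes with local
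$\cO$-homomorphisms.

\begin{lemma}\label{prep}
Every nonzero $g\in\cO\{X\}$ has the form $eUW$, where $e\in\cO$, $U$ is
a unit, and $W\in\cO[X]$ is monic and congruent to a power of $X$ modulo
$\cM$.
\end{lemma}
\begin{proof}
The ideal $\mathfrak p=\cM\cO\{X\}$ is prime, since the quotient by it is
a discrete valuation ring. For $g\notin\mathfrak p$, the henselian
preparation theorem (\cite[3.1.2]{BC}, \cite[Theorem~1.1]{MB}) states
that $g=UW$ and that $\cO\{X\}/(g)$ is a free $\cO$-module.

The localization $\cO\{X\}_{\mathfrak p}$ is a local ind-\'etale
extension of the Gauss valuation ring $\cO[X]_{\cM[X]}$. It is therefore
a valuation ring with the same value group \cite{St}. So for arbitrary
$g\ne0$ we have $rg=er'$ with $0\ne e\in\cO$ and $r,r'\notin\mathfrak p$.
As $\cO\{X\}/(r)$ is torsion free over $\cO$, we get $r'=rg'$ for some
$g'$. Then $g=eg'$ and $g'\notin\mathfrak p$.
\end{proof}

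\section{The relative approximation degree in arbitrary rank}\label{sectrad}
The standing assumptions of this section are:
\begin{equation}\label{sit}
\left\{\begin{array}{l}
\mbox{$(C,v)$ is algebraically closed,}\\
\mbox{$(C(x)|C,v)$ is immediate and $x\notin C$,}\\
\mbox{$E=C(x)^h$ and $S=v(x-C)$.}
\end{array}\right.
\end{equation}
The set $S$ is an initial segment of $vC$ without largest element. As
$E|C(x)$ is separable-algebraic, $x\mapsto x+s$ extends uniquely to a
$C$-homomorphism
\[
E\longrightarrow E[[s]]\;,\qquad y\>\longmapsto\>\sum_{i\geq0}(D_iy)s^i
\quad\mbox{with } D_0y=y\;.
\]
The Hasse derivatives $D_i$ commute with each other.

In higher rank, $C[x]$ need not be dense in $E$, so we use the following
rings instead. Given $\gamma\in S$, choose $c,d\in C$ with
$vd=\gamma<v(x-c)$, and put
\begin{equation}\label{xi}
\xi=(x-c)/d\;,\qquad R_\gamma=\{g(\xi)\mid g\in\cO_C\{X\}\}\;.
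\end{equation}
If $\xi'$ is chosen in the same way for $\gamma'\geq\gamma$, then
$\xi=a+b\xi'$ with $a,b\in\cO_C$ and $va>0$. So $R_\gamma$ does not
depend on $c$ and $d$, and it grows with $\gamma$. For $y=g(\xi)$ we have
\begin{equation}\label{taylor}
\sum_{i\geq0}(D_iy)d^iX^i\>=\>g(\xi+X)\>\in\>\cO_E[[X]]\;.
\end{equation}
Indeed, both sides define local homomorphisms from $\cO_C\{X\}$ to the
henselian local ring $\cO_E+XE[[X]]$, and they agree on $\cO_C[X]$.

\begin{lemma}\label{union}
We have $\cO_E=\bigcup_{\gamma\in S}R_\gamma$. For each $y\in E$ and all
large $\gamma\in S$,
\begin{equation}\label{cauchy}
vD_iy+i\gamma\>\geq\>vy\quad\mbox{for all }i\geq0\;.
\end{equation}
\end{lemma}
\begin{proof}
The union $R$ is a henselian local ring dominated by $\cO_E$. If $a\in C$
and $\gamma>v(x-a)$, then
$x-a=(c-a)(1+\frac{d}{c-a}\xi)\in C^\times R^\times$. Hence
$C(x)^\times\subseteq C^\times R^\times$. So $R$ contains $\cO_{C(x)}$,
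and therefore also its henselization $\cO_E$. To prove (\ref{cauchy}),
scale $y\ne0$ by a constant so that $vy=0$, and apply (\ref{taylor}).
\end{proof}

\begin{proposition}\label{dominant}
Take $y\in E\setminus C$ and put $\bh=[E:C(y)^h]$. For all large
$\gamma\in S$,
\begin{equation}\label{dom}
vD_{\bh}y+\bh\gamma\><\>vD_iy+i\gamma\quad
\mbox{for all $i\geq1$ with $i\ne\bh$.}
\end{equation}
Further, $vD_{\bh}y+\bh S$ is a cofinal subset of $v(y-C)$.
\end{proposition}
\begin{proof}
If $D_1y=0$, then $C$ has characteristic $p>0$ and $y=y_1^p$ with
$y_1\in E$. As $[C(y_1)^h:C(y)^h]=p$, the assertions for $y_1$ imply
those for $y$. By induction on $\bh$ we may thus assume $D_1y\ne0$. After
scaling, $y=g(\xi)$ as in (\ref{xi}), for some $\gamma_0\in S$.

Put $N=C(y)^h$. The element $g-y$ of $\cO_N\{X\}$ is nonzero because
$g(0)\in C$. Write $g-y=eUW$ by Lemma~\ref{prep}, and
$W=\prod_j(X-\xi_j)$ over $\tilde E$. All $\xi_j$ have positive value and
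satisfy $g(\xi_j)=y$. By (\ref{taylor}),
\begin{equation}\label{factor}
\sum_{i\geq1}(D_iy)d^iX^i\>=\>e\,U(\xi+X)\prod_j(X+\xi-\xi_j)\;.
\end{equation}
In particular, $\xi$ is a simple root of $W$. As $E=N(\xi)$, it has $\bh$
conjugates over $N$, and they are all simple roots of $W$.

We claim that $\xi_j$ is one of these conjugates if and only if
$v(\xi_j-\xi)>v(\xi-C)$. Since $v(\xi-C)$ has no largest element, this
inequality is equivalent to
\[
v(\xi_j-a)\>=\>v(\xi-a)\quad\mbox{for all }a\in C\;.
\]
Conjugates over the henselian field $N$ have this property. Conversely,
if it holds, then $\xi\mapsto\xi_j$ defines a valuation preserving
$C$-embedding of $C(\xi)$, and hence of $E$, in $\tilde E$. The embedding
sends $y=g(\xi)$ to $g(\xi_j)=y$, so it is the identity on $N$. This
proves the claim.

Now write $\gamma=\gamma_0+vd'$ with $d'\in C$. If $\gamma\in S$ is
large, then $vd'>0$, the $\bh$ conjugates satisfy $v(\xi_j-\xi)>vd'$, and
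the other roots satisfy $v(\xi_j-\xi)<vd'$. The substitution $X=d'Y$
turns the right hand side of (\ref{factor}) into $e'(Y^{\bh}+G(Y))$,
where $e'\ne0$ and all coefficients of the series $G$ have positive
value. This gives (\ref{dom}), with $ve'=vD_{\bh}y+\bh\gamma$.

If $a\in C$ and $v(a-\xi)=vd'$, then $g(a)\in C$ and
$v(g(a)-y)=ve+vW(a)=ve'$. As $v(y-C)$ is an initial segment of $vC$, it
contains $vD_{\bh}y+\bh S$. Cofinality follows from (\ref{cauchy}),
applied to $y-b$ for $b\in C$.
\end{proof}

Only one index can have property (\ref{dom}). We call it the
{\bf relative approximation degree} of $y$ in $x$ and denote it by
$\bh(x:y)$. The proposition thus says that
\begin{equation}\label{hdeg}
\bh(x:y)\>=\>[C(x)^h:C(y)^h]\;.
\end{equation}
For complete fields of rank 1, degrees are read off from dominant terms
in a similar way in \cite[Section~6]{Tem}. Related estimates for Taylor
series in arbitrary rank appear in \cite[Section~5]{DL}.

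\begin{lemma}\label{perturb}
If $y,y'\in E\setminus C$ and $v(y-y')>v(y-C)$, then
$\bh(x:y')=\bh(x:y)$.
\end{lemma}
\begin{proof}
Let $\bh=\bh(x:y)$. By (\ref{cauchy}) and Proposition~\ref{dominant},
\[
vD_i(y-y')+i\gamma\>\geq\> v(y-y')\> >\>vD_{\bh}y+\bh\gamma
\]
for all $i$ and all large $\gamma\in S$. So (\ref{dom}) passes from $y$
to $y'$.
\end{proof}

\section{The exact degree $[K(x)^h:K(y)^h]$}
Let $(K,v)$ be any valued field. Assume that
\begin{equation}\label{va}
\left\{\begin{array}{l}
\mbox{$x$ is transcendental over $K$,}\\
\mbox{$vK(x)/vK$ is a torsion group and $K(x)v|Kv$ is algebraic.}
\end{array}\right.
\end{equation}
Then (\ref{sit}) holds for $C=\tilde K$, so $\bh(x:y)$ is defined for all
$y\in K(x)^h\setminus\tilde K$. The following additional condition will
be useful:
\begin{equation}\label{cof}
v(x-K)\mbox{ is cofinal in }v(x-\tilde K)\;.
\end{equation}
It holds if $\appr(x,K)$ is a transcendental approximation type, because
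no algebraic element realizes such a type \cite[Corollary~5.5]{KV}.

For transcendental approximation types, $\bh(x:y)$ agrees with
$\bh_K(x:y)$ whenever the latter is defined in \cite{KV}. Indeed, for a
polynomial $y=f(x)$, the values $vD_iy$ are the fixed values $\beta_i$ of
\cite[Lemma~5.2]{KV}, and (\ref{dom}) is the inequality that defines
$\bh_K(x:f)$. For general $y$, the number $\bh_K(x:y)$ is defined as
$\bh_K(x:f)$, where $v(y-f(x))\geq\dist(y,K)$. Then
$\appr(y,K)=\appr(f(x),K)$ is transcendental by
\cite[Corollary~8.3]{KV}. So (\ref{cof}) holds for $y$, and
Lemma~\ref{perturb} gives $\bh(x:y)=\bh(x:f(x))$.

\begin{theorem}\label{degree}
Assume (\ref{va}), and let $y\in K(x)^h$ be transcendental over $K$. Then
\[
[K(x)^h:K(y)^h]\>=\>[I_x:I_y]\cdot\bh(x:y)\;.
\]
If (\ref{cof}) holds, in particular if $\appr(x,K)$ is transcendental,
then
\[
[K(x)^h:K(y)^h]\>=\>\bh(x:y)\;.
\]
\end{theorem}
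\begin{proof}
The first formula follows from (\ref{hdeg}) and Lemma~\ref{constants}
with $F=K(x)$. Assume (\ref{cof}) and take an automorphism $\sigma$ of
$\tilde K|K^h$. Given $a\in\tilde K$, choose $c\in K$ with
$v(x-c)>v(x-a)$. Then $v(c-\sigma a)=v(c-a)=v(x-a)$, whence
$v(x-\sigma a)=v(x-a)$. So $\sigma$ extends to a valuation preserving
automorphism of $\tilde K(x)^h$ that fixes $x$, and thus fixes all of
$K(x)^h$. This shows that $I_x=K^h$, and so $I_x=I_y$.
\end{proof}

\section{Henselian generators inside the function field}
In rank 1, a generator is moved from $F^h$ into $F$ by density. In higher
rank, (F4) takes the place of density.

\begin{theorem}\label{inF}
Let $(F|K,v)$ be an immediate function field of transcendence degree 1
with $F^h=K(x)^h$. Assume that $\appr(x,K)$ is transcendental or that $K$
is separable-algebraically maximal. Then $F^h=K(y)^h$ for some $y\in F$.
\end{theorem}
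\begin{proof}
We first check (\ref{cof}). If it fails, then $\appr(x,K)$ is algebraic
and $v(x-K)$ is bounded in $vK$. Let $f$ be an associated minimal
polynomial; its degree is at least 2. By \cite[Lemma~5.2]{KV}, the values
$vf(c)$ are bounded for $c\nearrow x$. Hence $f+\epsilon X$ is another
associated minimal polynomial if $\epsilon\in K^\times$ has large value.
One of these two irreducible polynomials is separable. By
\cite[Theorem~6.4]{KV} it yields a proper immediate separable-algebraic
extension of $K$, contrary to our assumption.

By Theorem~\ref{degree}, it now suffices to find $y\in F$ with
$\bh(x:y)=1$. Put $S=v(x-\tilde K)$. If $v(x-y)>S$ for some $y\in F$,
then Lemma~\ref{perturb} applies. Otherwise $v(x-F)$ is a cofinal subset
of $S$. By (F4), so is $\alpha+\Delta$ for some $\alpha\in vK$ and some
nontrivial convex subgroup $\Delta$ of $vK$. We replace $x$ by $(x-c)/d$,
where $c,d\in K$ and $vd=\alpha\leq v(x-c)$. Then $vx\geq0$ and $\Delta$
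is cofinal in $S$.

Since $D_1x=1$, (\ref{der}) shows that $vD_1y\leq0$ for some $y\in\cO_F$.
Let $\bh=\bh(x:y)$. By (\ref{cauchy}), $vD_{\bh}y\geq-\bh\gamma_0$ for
some positive $\gamma_0\in\Delta$. If $\bh\geq2$, then (\ref{dom}) gives
\[
\bh(\gamma-\gamma_0)\>\leq\>vD_{\bh}y+\bh\gamma\><\>vD_1y+\gamma
\>\leq\>\gamma
\]
for all large $\gamma\in\Delta$. This is false for $\gamma\geq2\gamma_0$.
Hence $\bh=1$.
\end{proof}

\section{The pull down principle in transcendence degree 1}
The use of a trace in the next lemma is the idea of
\cite[Section~14]{KV}. We measure its effect over $\tilde K$ rather than
over $L$, which makes assumptions on approximation types unnecessary.

\begin{lemma}\label{trace}
Let $K$ be henselian, $L|K$ tame, and $(F|K,v)$ a function field of
transcendence degree 1 with $Fv|Kv$ algebraic. For each
$x\in F^h.L\setminus\tilde K$ there is $y\in F^h\setminus\tilde K$ with
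$\deg y=\deg x$.
\end{lemma}
\begin{proof}
We may assume that $L|K$ is finite and Galois. Put $C=\tilde K$,
$E=F^h.C$ and $G=\Gal(F^h.L|F^h)\subseteq\Gal(L|K)$. Extend each
$\sigma\in G$ to an automorphism of $E|F^h$. It preserves $v$ and maps
$C$ onto itself, so $\deg\sigma x=\deg x$. We will take
\[
y\>=\>\sum_{\sigma\in G}\sigma(d)\,\sigma x\>\in\>F^h
\]
for a suitable $d\in L^\times$.

Suppose first that $vF/vK$ is a torsion group. Then $E|C$ is immediate,
and $E=C(u)^h$ by (F1). We take Hasse derivatives with respect to $u$. By
(\ref{hdeg}), all $\sigma x$ satisfy (\ref{dom}) with the same index
$\bh=\deg x$. Choose $e_\sigma\in C^\times$ with
$v(D_{\bh}\sigma x-e_\sigma)>ve_\sigma$, and choose $d$ by (F3). Then
\[
vD_{\bh}y\>=\>vd+\min_\sigma vD_{\bh}\sigma x\><\>\infty
\quad\mbox{and}\quad vD_iy\>\geq\>vd+\min_\sigma vD_i\sigma x
\]
for all $i$. So $y\notin C$, and $y$ satisfies (\ref{dom}) with the index
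$\bh$. That is, $\deg y=\bh$.

Now suppose that $vF/vK$ is not a torsion group. For each
$z\in E\setminus C$ there is then $c\in C$ with $v(z-c)\notin vC$. It
follows that $vC(z)=vC\oplus\Z v(z-c)$ and $C(z)v=Cv$. As $E|C(z)^h$ is
finite, we get $Ev=Cv$ and $vE=vC\oplus\Z vu$ for some $u\in E$. By (F2),
\[
\deg z=|m|\quad\mbox{if}\quad v(z-c)\in m\,vu+vC
\mbox{ with }m\ne0\;.
\]
Take such $c$ and $m$ for $z=x$. Since $v(\sigma x-\sigma c)=v(x-c)$,
there are $e_\sigma\in C^\times$ with
$v(\sigma x-\sigma c-e_\sigma u^m)>v(x-c)$. With $d$ as in (F3), we find
that $v(y-\sum_\sigma\sigma(dc))=vd+v(x-c)$. Hence $y\notin C$ and
$\deg y=|m|=\deg x$.
\end{proof}

\begin{theorem}\label{pdp}
Let $(K,v)$ be a henselian field of arbitrary rank and $(L|K,v)$ a tame
extension. Let $(F|K,v)$ be a valued function field of transcendence
degree 1 with $Fv|Kv$ algebraic. Then
\[
\gon(F.L|L)\>=\>\gon(F|K)\;.
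\]
In particular, $F.L|L$ is henselian rational if and only if $F|K$ is. If
this is the case, $F|K$ is immediate and $K$ is separable-algebraically
maximal, then $F$ itself contains a henselian generator.
\end{theorem}
\begin{proof}
As $L\subseteq K\sep$, the integer $\iota$ and the function $\deg$ in
Lemma~\ref{constants} are the same for $F|K$ and $F.L|L$. By
Lemma~\ref{trace}, $\deg$ takes the same values on $F^h$ as on
$(F.L)^h=F^h.L$. So the gonalities agree. The last assertion follows from
Theorem~\ref{inF}.
\end{proof}

\begin{example}\label{sharp}
Take $K=\R((\pi))$ and $F=K(x,y)$ with $x^2+y^2=-1$, and extend the Gauss
valuation of $K(x)$ to $F$. Then $F$ becomes rational over the tame
extension $K(\sqrt{-1})$. But $Fv$ is not a rational function field over
an algebraic extension of $\R$. By the Ruled Residue Theorem \cite{Ohm},
$F|K$ is not henselian rational. So the condition on $Fv|Kv$ is needed.

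Tameness is needed too. There are immediate function fields of
transcendence degree 1 that are not henselian rational (\cite{Kel}; see
also \cite[Section~1.1]{DG}). By (F1), they become so over $\tilde K$.
\end{example}

\section{Failure of the principle in higher transcendence degree}\label{sectce}
If a valued field has the form $E_0(x)^h$, then the translations
$x\mapsto x+s$ and $x\mapsto x+s'$ commute. We construct a field in which
this forces the direction of translation to be isotropic for a certain
form $b$. The form is anisotropic, but it becomes isotropic over an
unramified extension. The commutator that appears is modeled on the
pairing $s^ps'-ss'^p$ of the well known noncommutative two-dimensional
unipotent groups.

Let $C$ be the algebraic closure of $\F_p(\pi)$, with $v\pi=1$. Let
$K_0=C(t)^h$, where $C(t)$ carries the Gauss valuation. Fix an integer
$m\geq3$ and an irrational number $\rho$ with $0<\rho<1$.

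We choose elements $T_1,\ldots,T_{m+2}$ successively. The algebraic
closure $\Omega_j$ of $K_0(T_1,\ldots,T_{j-1})$ is countable. A closed
ball with center in $C$ contains two disjoint balls with centers in $C$
of any prescribed larger rational radius (radii are written additively).
So there is a descending sequence of closed balls, with centers in
$\cO_C$ and positive radii increasing to $\rho$, whose $k$-th member
omits the $k$-th element of $\Omega_j$. It defines a transcendental
approximation type over $\Omega_j$. Let $T_j$ realize this type
\cite[Theorem~6.1]{KV}. Then $vT_j\geq0$, and:
\sn
(T1) $v(T_j-a)<\rho$ for all $a\in\Omega_j$, and $\sup v(T_j-C)=\rho$.
\sn
(T2) For each nonzero $f\in\Omega_j[X]$ there is $c\in C$ such that in
the Taylor expansion $f(T_j)=\sum_if_i(c)(T_j-c)^i$, the summand $f(c)$
has smaller value than all the others.
\sn
To see (T2), take $c$ closer to $T_j$ than all roots of $f$. By (T2),
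\[
M\>:=\>K_0(T_1,\ldots,T_{m+2})
\]
is an immediate extension of $K_0$. Its value group is $\Q$ and its
residue field is $\tilde{\F}_p(tv)$.

Put $P=p^2$ and $\kappa=2p+2$, and let $N\geq m$ be a power of $p$. For
pairs $X=(X_1,X_2)$ and $Y=(Y_1,Y_2)$, define the biadditive forms
\[
b(X,Y)=X_1^pY_1-tX_2^pY_2\;,\qquad B(X,Y)=X_1^pY_1^P-t^PX_2^pY_2^P\;.
\]
Then $b(X,Y)^P=B((X_1^P,X_2^P),Y)$. The value of a pair means the smaller
of the values of its entries. In $Mv$, the element $tv$ is not a
$(p+1)$-th power, and $1,tv,\ldots,(tv)^{m-1}$ are linearly independent
over the $N$-th powers. Hence for entries in $M^h$,
\begin{equation}\label{aniso}
vb(Y,Y)=(p+1)\,vY\qquad\mbox{and}\qquad
v\sum_{j=1}^mt^{j-1}y_j^N=N\min_jvy_j\;.
\end{equation}
We define the following elements of $M$, where $q$, $z$, $a$ denote the
pairs with indices $1,2$:
\begin{equation}\label{data}
\left\{\begin{array}{l}
q_i=T_i\,,\quad z_i=\pi^{-\kappa}T_{i+2}\,,\quad a_i=z_i^P-q_i
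\qquad(i=1,2),\\[2pt]
w=\pi^{-(p+1)\kappa-2}\,T_5\,,\\[2pt]
a_3=\pi^\nu\bigl(w^P-z_1-\pi^PB(a,z)\bigr)\,,\\[2pt]
a_j=T_{j+2}\qquad(4\leq j\leq m),\\[2pt]
A=\pi^\mu a_1+\sum_{j=1}^mt^{j-1}a_j^N\,.
\end{array}\right.
\end{equation}
Here $\nu\geq0$ is an integer so large that $va_3\geq0$, and
$\mu=N(\nu+P\kappa)$.

The basic example is $m=3$, with $M$ viewed as the function field of a
surface in $z_1,z_2,w$ over $K_0(a_1,a_2,a_3)$. The element $A$ lets us
treat smaller base fields at the same time. Its shape is borrowed from
Delon's example of an algebraically maximal field that is not defectless
(see \cite{Kam}).

\begin{lemma}\label{rational}
Let $\ell^{p+1}=t$. There are $u,w''\in M(\ell)$ such that
\[
M(\ell)^h\>=\>K_0(\ell,A,a_2,\ldots,a_m,u,w'')^h\;.
\]
\end{lemma}
\begin{proof}
Put $u=z_1-\ell z_2$, $w'=w-\pi u^pz_1$ and
$E_0=K_0(\ell,a_1,\ldots,a_m,u)$. The element
\[
e\>:=\>\pi^P(u^P-a_1+\ell^Pa_2)^p\>=\>\pi^P(q_1-\ell^Pq_2)^p
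\]
lies in $E_0$ and has positive value. Modulo the additive group $E_0$,
\[
\pi^PB(a,z)\>\equiv\>\pi^P(a_1-\ell^Pa_2)^pz_1^P
\>=\>(\pi u^pz_1)^P-ez_1^P\>\equiv\>(\pi u^pz_1)^P-eq_1\;.
\]
The definition of $a_3$ now shows that $y:=z_1-eq_1\equiv w'^P$, so
$y\in E_0(w')$. Further, $q_1$ is a root of
$X-e^PX^P-(y^P-a_1)$. This polynomial has integral coefficients and
linear reduction, so $q_1$ is its only integral root. By Hensel's Lemma,
$q_1\in E_0(w')^h$. It follows successively that $z_1,z_2,q_2,w$ lie in
$E_0(w')^h$. Thus $M(\ell)^h=E_0(w')^h$.

By the definition of $A$, the element $a_1$ is separable-algebraic over
$K_0(A,a_2,\ldots,a_m)$. By Lemma~\ref{krasner}, we can take
$w''=a_1+\pi^rw'$ for a large integer $r$.
\end{proof}

To exclude henselian rationality over the smaller field, we need an
estimate for Taylor series. For $\gamma\in\R$, put
\[
v_\gamma\sum y_{ij}s^is'^j\>:=\>\inf\{vy_{ij}+(i+j)\gamma\}
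\>\in\>\R\cup\{\pm\infty\}
\]
on $M^h[[s,s']]$ and its subring $M^h[[s]]$.

\begin{lemma}\label{lipschitz}
Let $\phi:M^h\to M^h[[s]]$ be a $K_0$-homomorphism such that
$\delta y:=\phi y-y$ is always divisible by $s$. Let $\gamma\in\R$ and
$\lambda>0$. If $v_\gamma\delta T_j\geq\lambda+\rho$ for all $j$, then
\begin{equation}\label{lip}
v_\gamma\delta y\>\geq\>vy+\lambda\quad\mbox{for all }y\in M^h\;.
\end{equation}
\end{lemma}
\begin{proof}
Let $J$ be the set of all $g\in sM^h[[s]]$ with $v_\gamma g\geq\lambda$.
Call $y$ good if $\delta y\in yJ$. As $1+J$ is a multiplicative group, so
is the set of nonzero good elements. It contains $K_0^\times$, and by
(T1) it contains $T_j-c$ for all $c\in C$. A finite sum of good elements
is good if its value is the least value of its summands. By (T2) and
induction on $j$, all elements of $K_0(T_1,\ldots,T_j)$ are good.

So $\phi$ maps $\cO_M$ locally into $\cO_{M^h}+J$. This ring and the
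larger ring $\cO_{M^h}+sM^h[[s]]$ are henselian local, being inverse
limits of nilpotent thickenings of $\cO_{M^h}$. By the existence and
uniqueness of extensions to the henselization, $\phi$ maps $\cO_{M^h}$
into $\cO_{M^h}+J$. Hence the units of $\cO_{M^h}$ are good. Together
with $M^\times$ they generate $(M^h)^\times$.
\end{proof}

\begin{proposition}\label{notruled}
There are no field $E_0$ with $K_0(A)\subseteq E_0\subseteq M^h$ and
element $x$ transcendental over $E_0$ such that $M^h=E_0(x)^h$.
\end{proposition}
\begin{proof}
Suppose they exist. Then $E_0(x)|E_0$ is immediate, so
Section~\ref{sectrad} applies over $\tilde E_0$. The Hasse derivatives
$D_i$ with respect to $x$ preserve $M^h$. Put
$\phi y=\sum_i(D_iy)s^i$ and $\delta y=\phi y-y$. By (\ref{cauchy}) there
are $\gamma_0<\gamma_1$ in $v(x-\tilde E_0)$ with
$v_{\gamma_0}\phi T_j\geq0$ for all $j$. The elements in (\ref{data}) are
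polynomials in the $T_j$ over $K_0$. So each such element $y$ satisfies
\begin{equation}\label{conv}
vD_iy+i\gamma\longrightarrow\infty\quad(i\to\infty)
\qquad\mbox{for all real }\gamma\geq\gamma_1\;.
\end{equation}
Set
\[
\lambda\>=\>\kappa+2-\rho\> >\>\kappa+1\qquad\mbox{and}\qquad
\eta\>=\>\delta w-\pi\,b(z,\delta z)\;.
\]

\sn
{\it Step 1: if $\gamma\geq\gamma_1$ and $v_\gamma\delta z\geq2$, then
$v_\gamma\eta\geq0$ and (\ref{lip}) holds.}

From $\delta A=0$ we get $\sum_jt^{j-1}(\delta a_j)^N=-\pi^\mu\delta a_1$.
Put $\beta=\min_jv_\gamma\delta a_j>-\infty$. Applying (\ref{aniso}) to
each coefficient gives $N\beta\geq\mu+\beta$. Therefore
\[
v_\gamma\delta a_j\>\geq\>\nu+P\kappa\qquad(1\leq j\leq m)\;.
\]
Applying $\delta$ to the definition of $a_3$ and using $z_i^P=a_i+q_i$,
we obtain
\[
\eta^P\>=\>\pi^{-\nu}\delta a_3+\delta z_1
+\pi^PB(\delta a,z+\delta z)-\pi^PB(q,\delta z)\;.
\]
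Since $vq\geq0$ and $vz\geq-\kappa$, each summand has $v_\gamma\geq0$.
Thus $v_\gamma\eta\geq0$, and consequently $v_\gamma\delta w\geq-p\kappa$.
Also, $\delta q_i=(\delta z_i)^P-\delta a_i$ has
$v_\gamma\delta q_i\geq2P\geq\kappa+2$. In view of (\ref{data}), we have
$v_\gamma\delta T_j\geq\kappa+2$ for all $j$. Now Lemma~\ref{lipschitz}
applies.

\sn
{\it Step 2: there is $\gamma>\gamma_1$ with $v_\gamma\delta z=2$.}

Take $c\in\tilde E_0$ with $v(x-c)=\gamma_1$, and let $f$ be its minimal
polynomial over $E_0$. From $0=f(c)=\sum_iD_if(x)(c-x)^i$ we see that
$v_{\gamma_1}\delta f(x)\leq vf(x)$. So (\ref{lip}) fails for $\gamma_1$,
and Step 1 shows that $v_{\gamma_1}\delta z<2$. By (\ref{conv}), the
function $\gamma\mapsto v_\gamma\delta z$ is continuous on
$[\gamma_1,\infty)$ and tends to $\infty$. Hence it takes the value 2.
We fix such a $\gamma$.

\sn
{\it Step 3: the commutator.}

Extend $\phi$ coefficientwise to $M^h[[s,s']]$, fixing $s$ and $s'$.
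Define $\phi'$, $\delta'$ and $\eta'$ in the same way with $s'$ in place
of $s$. Then $\delta\delta'=\delta'\delta$, and by Step 1 both operators
raise $v_\gamma$ by at least $\lambda$. Biadditivity gives
\[
\delta'\,b(z,\delta z)\>=\>b(\delta'z,\delta z)
+b(z+\delta'z,\delta'\delta z)\;,
\]
and likewise with $\delta$ and $\delta'$ interchanged. Hence
\[
b(\delta'z,\delta z)-b(\delta z,\delta'z)\>=\>
\pi^{-1}(\delta\eta'-\delta'\eta)
-b(\delta'z-\delta z,\delta\delta'z)\;.
\]
The right hand side has $v_\gamma\geq\lambda-1>\kappa$.

Let $d\geq1$ be the least index with $vD_dz+d\gamma=2$, and consider the
monomial $s^ds'^{pd}$ on the left hand side. Its coefficient in
$b(\delta'z,\delta z)$ is $b(D_dz,D_dz)$. By (\ref{aniso}), this term has
$v_\gamma=2(p+1)=\kappa$. Its coefficient in $b(\delta z,\delta'z)$ is
$b(D_{d/p}z,D_{pd}z)$ if $p$ divides $d$, and 0 otherwise. By the
minimality of $d$, that term has $v_\gamma>\kappa$. So the left hand side
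has $v_\gamma\leq\kappa$, a contradiction.
\end{proof}

\begin{theorem}\label{counter}
For every prime $p$ and every $n\geq2$ there are a henselian field
$(K,v)$ of rank 1 and characteristic $p$, a separable immediate function
field $(F|K,v)$ of transcendence degree $n$ with $F\not\subset K^c$, and
an unramified cyclic extension $L|K$ of degree $p+1$, with the following
properties. The function field $F.L|L$ is henselian rational, with
henselian generators in $F.L$, while $F|K$ is not henselian rational.
\end{theorem}
\begin{proof}
Choose $m\geq3$ and $1\leq j\leq m$ with $m+2-j=n$. Put
\[
K=K_0(A,a_2,\ldots,a_j)^h\;,\qquad F=M.K\;,\qquad L=K(\ell)\;.
\]
Then $F^h=M^h$, the extension $F|K$ is immediate, and $L|K$ is unramified
and cyclic of degree $p+1$. The $m+2$ elements
$A,a_2,\ldots,a_m,u,w''$ of Lemma~\ref{rational} form a transcendence
basis of $M(\ell)|K_0$. So $F|K$ has transcendence degree $n$, and
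\[
(F.L)^h\>=\>L(a_{j+1},\ldots,a_m,u,w'')^h\;.
\]
This also shows that $F|K$ is separable. If we had
$F^h=K(x_1,\ldots,x_n)^h$, then $E_0=K(x_1,\ldots,x_{n-1})$ would
contradict Proposition~\ref{notruled}. Finally, $F\not\subset K^c$,
because a separable function field inside the completion of a henselian
field is henselian rational \cite[Theorem~2.3]{HR}.
\end{proof}

\section{Counterexamples over algebraically maximal fields}
We keep the notation of Section~\ref{sectce} and study the smallest of
the base fields used there. Put
\[
Q=PN\;,\qquad A'=z_1^Q+tz_2^Q\;,\qquad\omega=Q(\rho-\kappa)\;.
\]
Then $\omega$ is negative and irrational, and $v(A-A')\geq0$ by
(\ref{data}). We abbreviate $\sup v(y-\tilde K_0)\in\R\cup\{\infty\}$ by
$\dist y$.

\begin{lemma}\label{linear}
If $\alpha_0,\alpha_1,\alpha_2\in\tilde K_0$ and
$\min\{v\alpha_1,v\alpha_2\}=0$, then
\[
v(\alpha_0+\alpha_1z_1^Q+\alpha_2z_2^Q)\><\>\omega\;.
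\]
Moreover, $\dist A=\omega$.
\end{lemma}
\begin{proof}
After taking $Q$-th roots and multiplying by $\pi^\kappa$, we have to
show that $v(\beta_0+\beta_1T_3+\beta_2T_4)<\rho$ whenever
$\beta_i\in\tilde K_0$ and $\min\{v\beta_1,v\beta_2\}=0$. If $v\beta_2=0$,
this is (T1) for $T_4$. Otherwise, (T2) lets us replace $T_4$ by an
element of $C$ without changing the value, and we apply (T1) for $T_3$.

It follows that $\dist A'\leq\omega$. Approximating $z_1$ and $z_2$ from
$C$ gives equality. As $v(A-A')>\omega$, also $\dist A=\omega$.
\end{proof}

\begin{proposition}\label{am}
The field $K_0(A)^h$ is algebraically maximal.
\end{proposition}
\begin{proof}
Suppose that $H|K_0(A)^h$ is immediate of finite degree $\bh>1$. By the
Lemma of Ostrowski, $\bh$ is a power of $p$. The field $K_0$ is
defectless by (F2), and $H|K_0$ is immediate. By \cite[Lemma~2.2]{KV},
$H$ is linearly disjoint over $K_0$ from every algebraic extension $K'$
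of $K_0$, and $H.K'|K'$ is immediate. By (F1),
$H.\tilde K_0=\tilde K_0(u)^h$ for some $u$, and $\bh(u:A)=\bh$ by
(\ref{hdeg}). Proposition~\ref{dominant} shows that
\begin{equation}\label{distmod}
\dist y\>\in\>\bh(u:y)\cdot\dist u+\Q
\quad\mbox{for all }y\in H.\tilde K_0\setminus\tilde K_0\;.
\end{equation}
Taking $y=A$, we see that $\dist u$ is finite and irrational.

We first move $u$ into $H$. Write $u=\sum_jb_jy_j$, where $y_j\in H$ and
the $b_j$ form a standard valuation basis of a finite extension $K'|K_0$.
As $H|K_0$ is immediate,
\[
v\Bigl(u-\sum_jb_jc_j\Bigr)\>=\>\min_j\,(vb_j+v(y_j-c_j))
\quad\mbox{for all }c_j\in K_0\;.
\]
Distances of elements with immediate approximation type do not change
under defectless extensions \cite[Lemma~4.5]{KV}. So we may compute
$\dist u$ over $K'$ and $\dist y_j$ over $K_0$, and we obtain
$\dist u=vb_j+\dist y_j$ for some $j$. By (\ref{distmod}) and
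irrationality, $\bh(u:y_j)=1$. We replace $u$ by $y_j$. Linear
disjointness then gives $H=K_0(u)^h$, and $\appr(u,K_0)$ is
transcendental because $K_0$ is algebraically maximal.

Since $K_0[u]$ is dense in $H$ \cite[Lemma~10.1]{KV}, there is
$f\in K_0[X]$ with $v(A-f(u))\geq0$. Then $\dist f(u)=\omega$, and
$\bh(u:f(u))=\bh$ by Lemma~\ref{perturb}. For $c\in K_0$ close to $u$,
the Taylor coefficients $f_i(c)$ have the fixed values $\beta_i=vf_i(u)$.
The finite ones among the numbers $\beta_i+i\dist u$, $i\geq1$, are
distinct. By Proposition~\ref{dominant}, the least of them is
$\beta_{\bh}+\bh\dist u=\omega$. So if we fix $c\in K_0$ close enough to
$u$ and put $e=f_{\bh}(c)$, then
\begin{equation}\label{shape}
v\bigl(A'-f(c)-e(u-c)^{\bh}\bigr)\> >\>\omega
\qquad\mbox{and}\qquad ve+\bh\dist u\>=\>\omega\;.
\end{equation}

Let $\partial$ be the $C$-derivation $d/dt$ of $K_0$. It preserves
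$\cO_{C(t)}$, so by (\ref{der}) it satisfies $v\partial y\geq vy$ on
$K_0$. Put $\alpha=\partial e/e$ and $\nabla y=\partial y-\alpha y$. Then
$v\alpha\geq0$, $v\nabla y\geq vy$, and $\nabla$ vanishes on $eK_0^p$.

Given $\varepsilon>0$, choose $c_1,c_2\in C$ and $c'\in K_0$ such that
$(z_1-c_1)^Q$, $(z_2-c_2)^Q$ and $e(u-c')^{\bh}$ have values greater than
$\omega-\varepsilon$. By (\ref{shape}),
\[
v\bigl(c_1^Q+tc_2^Q-f(c)-e(c'-c)^{\bh}\bigr)\> >\>\omega-\varepsilon\;.
\]
We apply $\nabla$ to this element of $K_0$ and then replace $c_i$ by
$z_i$. This gives
\[
v\bigl(-\alpha z_1^Q+(1-\alpha t)z_2^Q-\nabla(f(c))\bigr)
\> >\>\omega-\varepsilon\;.
\]
The left hand side does not depend on $\varepsilon$, and
$\min\{v\alpha,v(1-\alpha t)\}=0$. This contradicts Lemma~\ref{linear}.
\end{proof}

\begin{theorem}\label{counteram}
For $n\geq4$, the field $K$ in Theorem~\ref{counter} can be chosen
algebraically maximal. So \cite[Theorem~14.5]{KV} becomes false if only
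its hypothesis on the transcendence degree is removed.
\end{theorem}
\begin{proof}
In the proof of Theorem~\ref{counter}, take $m=n-1$ and $j=1$. Then
$K=K_0(A)^h$, and Proposition~\ref{am} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} Bouthier, A.\ -- \v{C}esnavi\v{c}ius, K.: {\it Torsors on
loop groups and the Hitchin fibration}, Ann.\ Sci.\ \'Ec.\ Norm.\
Sup\'er.\ {\bf 55} (2022), 791--864

\bibitem{Du} Ducros, A.: {\it Toute forme mod\'er\'ement ramifi\'ee d'un
polydisque ouvert est triviale}, Math.\ Z.\ {\bf 273} (2013), 331--353

\bibitem{DL} Ducros, A.\ -- Loeser, F.: {\it Nash structure of curves
over a valued field and tame henselian rationality}, arXiv:2608.00659

\bibitem{DG} Dutta, A.\ -- Ghosh, R.: {\it Relative approximation degrees
and the henselian rationality problem over perfect fields},
arXiv:2609.03451

\bibitem{Kel} Kuhlmann, F.-V.: {\it Elementary properties of power series
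fields over finite fields}, J.\ Symbolic Logic {\bf 66} (2001), 771--791

\bibitem{Kbad} Kuhlmann, F.-V.: {\it Value groups, residue fields, and
bad places of rational function fields}, Trans.\ Amer.\ Math.\ Soc.\
{\bf 356} (2004), 4559--4600

\bibitem{GST} Kuhlmann, F.-V.: {\it Elimination of ramification I: The
generalized stability theorem}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 362}
(2010), 5697--5727

\bibitem{Kapp} Kuhlmann, F.-V.: {\it Approximation of elements in
henselizations}, Manuscripta Math.\ {\bf 136} (2011), 461--474

\bibitem{HR} Kuhlmann, F.-V.: {\it Elimination of ramification II:
Henselian rationality}, Israel J.\ Math.\ {\bf 234} (2019), 927--958;
numbering as in arXiv:1701.05508

\bibitem{Kam} Kuhlmann, F.-V.: {\it On algebraically maximal valued
fields that are not defectless}, arXiv:2601.04872

\bibitem{KV} Kuhlmann, F.-V.\ -- Vlahu, I.: {\it The relative
approximation degree in valued function fields}, Math.\ Z.\ {\bf 276}
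(2014), 203--235; numbering as in arXiv:1304.0200

\bibitem{MB} Moret-Bailly, L.: {\it A henselian preparation theorem},
arXiv:2112.13552

\bibitem{Ohm} Ohm, J.: {\it The ruled residue theorem for simple
transcendental extensions of valued fields}, Proc.\ Amer.\ Math.\ Soc.\
{\bf 89} (1983), 16--18

\bibitem{St} {\it The Stacks Project}, chapter ``More on Algebra'',
section ``Extensions of valuation rings''

\bibitem{Tem} Temkin, M.: {\it Stable modification of relative curves},
J.\ Algebraic Geom.\ {\bf 19} (2010), 603--677

\end{thebibliography}
\end{document}
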